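# On the critical exponent of the tree expansion for the semistandard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gallavotti, Gentile and Mastropietro conjectured that the dominant trees of a Lindstedt series sum, at the denominators $q_n$ of the rotation number, to about $C^{q_n}/q_n^{\delta}$ with $\delta>0$. Bonetto and Gentile solved an approximate recursion for linear trees at the golden mean, found no power of $q_n$, and left open whether a larger class of trees restores it. We prove that it does, for the semistandard map and every rotation number of constant type, with no approximation. The trees having at least as many small divisors as the linear one obey the law with $\delta=1$, and so does an increasing sequence of classes which exhausts the expansion. For the sum over all trees we prove the upper bound with exponent $1$, which excludes the predicted value $\delta\approx0.71$. The matching lower bound for that sum remains open.*

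## 1. Introduction

**1.1.** *The conjecture of* [GGM] *and the result of* [BG]. Let $p_n/q_n$ be the convergents of an irrational $\omega=[a_1,a_2,\dots]\in(0,1)$, with $q_{-1}=0$, $q_0=1$, and set $\varepsilon_n=q_n\omega-p_n$.

Refining an idea of Percival and Vivaldi [PV], the authors of [GGM] proposed that the breakdown of the golden torus is governed by the linear trees richest in small divisors. For the sum $Z_n$ of such trees with total momentum $(q_n,-p_n)$ they expected

$$Z_n\approx C^{q_n}q_n^{-\delta}.\tag{1.1}$$

They identified $\delta$ with the Hölder exponent of the critical conjugating function, and so predicted $\delta\approx0.71$.

In [BG] the approximate recursion

$$Z_{n+1}=Z_nZ_{n-1}\left(\varepsilon_{n-1}/\varepsilon_{n+1}\right)^2\tag{1.2}$$

is solved at the golden mean $r=(\sqrt5-1)/2$. The solution is asymptotic to a pure exponential, so $\delta=0$. In §4 of that paper it is suggested that (1.1) might hold for a larger class of trees, still rich in small divisors but not necessarily linear. We take up this question for the semistandard map, to which §2.1 of [BG] transfers the conjecture.

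**1.2.** *Trees for the semistandard map.* The map is $x'=x+y'$, $y'=y+\varepsilon e^{ix}$; see [GP]. Put $D(x)=4\sin^2\pi x$. The invariant curves with rotation number $\omega$ are parameterized by $x=\alpha-iU(-i\varepsilon e^{i\alpha})$, where

$$U(z)=\sum_{k\ge1}b_kz^k,\qquad ze^{U(z)}=\sum_{k\ge1}c_kz^k,\qquad c_k=D(k\omega)\,b_k.\tag{1.3}$$

The number $2^{-k}b_k$ is also the modulus of the highest harmonic at order $k$ for the standard map, both in the Lindstedt series and in the resummed series; see [BG], §1.3.

A *tree of order $k$* is a rooted tree with $k$ labelled nodes. One line leaves each node $v$ towards the root; the line leaving the root node is the *root line*. The *momentum* $\nu_v$ of the line leaving $v$ is the number of descendants of $v$, including $v$. Expanding (1.3) gives

$$b_k=\frac1{k!}\sum_{\vartheta\text{ of order }k}\mathrm{Val}(\vartheta),\qquad \mathrm{Val}(\vartheta)=\prod_v\frac1{D(\nu_v\omega)}.\tag{1.4}$$

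To *graft* $\vartheta'$ on a node $v$ of $\vartheta$ means to make the root of $\vartheta'$ a child of $v$. A tree with a marked non-root line is the same as a triple $(\vartheta,v,\vartheta')$ together with a splitting of the labels. The number of splittings turns $1/(k+k')!$ into $1/(k!\,k'!)$, so the normalizations in (1.4) multiply under grafting.

**1.3.** *Known results on linear trees.* Up to labels there is one linear tree of order $k$. Its value is the inverse square of the Sudler product $\prod_{\nu\le k}|2\sin\pi\nu\omega|$. At the golden mean this product tends to a positive limit along $k=q_n$; see [KT] and [VM], and [GN] for quadratic irrationals. So $\delta=0$ is the true behaviour of linear trees.

**1.4.** *Known results on the complete sum.* Let $\rho$ be the radius of convergence of $U$. Davie [D] proved that $\log\rho+2\sum_nq_n^{-1}\log q_{n+1}$ is bounded on the Bryuno numbers. This concerns only the exponential rate.

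Positivity of the coefficients gives $\sum_kb_k\rho^k<\infty$; see [T], which follows [SV]. This excludes $\delta\le0$ for the complete sum, but no positive value. We know of no sharper estimate of $b_{q_n}\rho^{q_n}$.

For real invariant curves a decay like $1/q_n$ is familiar from numerical work [SK]. There the upper bound follows from monotonicity of the conjugacy, which is not available for the complex curves (1.3).

**1.5.** *Notation.* Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Throughout, $\omega$ has constant type:

$$\|k\omega\|\ge\gamma/k\qquad(k\ge1).\tag{1.5}$$

Then $\rho>0$ and

$$\gamma/q_n\le|\varepsilon_n|<1/q_{n+1},\qquad a_{n+1}\le q_{n+1}/q_n<1/\gamma,\qquad q_{n+2}\ge2q_n .$$

Put $\theta_n=q_n|\varepsilon_n|$. Since $q_{n+1}|\varepsilon_n|+q_n|\varepsilon_{n+1}|=1$, we have $\gamma\le\theta_n\le1-\gamma^2$.

The letter $A$ denotes constants depending only on $\gamma$, and $A_m$ constants depending also on an index $m$. Their values may change from line to line. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

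## 2. Discussion

**2.1.** *About the recursion* (1.2). A linear tree can be prolonged only at its end. A general tree of order $q_{n-1}$ can receive a graft at any of its $q_{n-1}$ nodes. If all these choices gave comparable values, (1.2) would acquire a factor $q_{n-1}$. Then $q_nZ_n$, rather than $Z_n$, would behave like an exponential, giving $\delta=1$.

The difficulty is that a graft shifts every divisor between the chosen node and the root. Estimating the shifts one at a time loses a factor $e^{O(n)}$. This is a power of $q_n$, as large as the effect to be measured, so cancellations are needed.

**2.2.** *About trees rich in small divisors.* Every integer $k\ge0$ has a greedy (Ostrowski) expansion $k=\sum_jd_j(k)q_j$. For $k\ge1$ call *scale* of $k$ the least $j$ with $d_j(k)\ne0$. It measures the size of the divisor: by §A1.1,

$$|\varepsilon_{j+1}|\le\|k\omega\|\le|\varepsilon_{j-1}|\qquad\text{if $k$ has scale $j$},\tag{2.1}$$

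where $\varepsilon_{-1}=-1$. The scale of a line is that of its momentum.

For $m\ge1$ let $\mathcal T_m$ consist of the trees which have, for every $j\ge m$, at least as many lines of scale $\ge j$ as the linear tree of the same order. Thus $\mathcal T_1$ keeps the selection principle of [GGM] and drops linearity. The classes increase with $m$, and $\mathcal T_m$ contains all trees of order at most $q_m$. Let $Z_m(k)$ be the sum (1.4) restricted to $\mathcal T_m$.

**Theorem 1.** *For every $m\ge1$ there is $C_m=C_m(\omega)>0$ such that*

$$A_m^{-1}\,\frac{C_m^{\,q_n}}{q_n}\le Z_m(q_n)\le A_m\,\frac{C_m^{\,q_n}}{q_n}\qquad(n\ge m).$$

*The sequence $C_m$ is nondecreasing and tends to $1/\rho$.*

**2.3.** *About the complete sum.* The constants in Theorem 1 depend on $m$, so one cannot let $m\to\infty$. A different argument gives the upper bound with no restriction on the trees.

**Theorem 2.** *For every $n\ge1$,*

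$$b_{q_n}\le\frac{2300}{\gamma\sin\pi\theta_n}\;\frac{\rho^{-q_n}}{q_n}\le A\,\frac{\rho^{-q_n}}{q_n}.$$

Since $b_k^{1/k}\to1/\rho$ (§A1.4), the complete sum cannot satisfy (1.1) with any $\delta<1$.

At the golden mean the same tools give a rigorous replacement for (1.2). Let $f_n\in(0,1]$ be the fraction of $b_{q_{n+1}}$ due to trees containing a line of momentum $q_n$.

**Theorem 3.** *For $\omega=r$ and $n\ge2$,*

$$f_n\,b_{q_{n+1}}=\kappa_n\,q_{n-1}\,b_{q_n}b_{q_{n-1}}\,\frac{D(\varepsilon_{n-1})}{D(\varepsilon_{n+1})},\qquad \frac4{\pi^2}\le\kappa_n\le1.\tag{2.2}$$

*Consequently $b_{q_n}\asymp\rho^{-q_n}/q_n$ if and only if $\inf_nf_n>0$.*

Theorem 1 is proved in §§3.1–3.4, Theorem 2 in §§3.5–3.8, and Theorem 3 in §3.9.

## 3. Analytic results

**3.1.** *The classes $\mathcal T_m$ in terms of digits.* The greedy algorithm has the following property.

(P) If $0\le t<q_{n+1}-q_n$, the digits of $t+q_n$ are those of $t$, except that $d_n$ is increased by one.

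For $j\ge1$ let $N_j(k)$ count the integers in $[1,k]$ of scale $\ge j$. This is the number of lines of scale $\ge j$ in the linear tree. By (P), $N_j(t+q_n)=N_j(t)+N_j(q_n)$ in the stated range of $t$. Hence

$$N_j(k)=\sum_{l\ge j}d_l(k)N_j(q_l),\qquad N_j(q_j)=1.\tag{3.1}$$

At a node $v$, the momenta $\nu_w$ of the children add up to $\nu_v-1$. The carries in this addition are measured by

$$\Delta_l(v)=d_l(\nu_v-1)-\sum_{w\text{ child of }v}d_l(\nu_w).$$

In a tree of order $k$ one has $\sum_v\big[N_j(\nu_v)-\sum_wN_j(\nu_w)\big]=N_j(k)$. So the number of its lines of scale $\ge j$ is

$$\sum_v\big[N_j(\nu_v)-N_j(\nu_v-1)\big]=N_j(k)-\sum_{l\ge j}N_j(q_l)\sum_v\Delta_l(v).\tag{3.2}$$

Suppose $j\ge1$ is the largest index for which some $\Delta_j(v)$ is nonzero. At each node, delete the digits of index greater than $j$ from $\nu_v-1$ and from the $\nu_w$. The remainders satisfy $R=\sum_wR_w$, so

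$$\Delta_j(v)=\lfloor R/q_j\rfloor-\sum_w\lfloor R_w/q_j\rfloor\ge0 .$$

By (3.2) the tree then has fewer lines of scale $\ge j$ than the linear tree. Conversely, if all $\Delta_l$ with $l\ge m$ vanish, (3.2) equals $N_j(k)$ for all $j\ge m$. Therefore

$$\vartheta\in\mathcal T_m\iff\Delta_l(v)=0\ \text{ for all nodes $v$ and all $l\ge m$}.\tag{3.3}$$

**3.2.** *Cancellations along a path.* For an interval $I$ of positive integers, §A1.2 gives

$$\Big|\sum_{k\in I}\cot\pi k\omega\Big|\le A\Big(|I|+\max_{k\in I}\|k\omega\|^{-1}\Big).\tag{3.4}$$

Let $\vartheta\in\mathcal T_m$ have order $s$. Let $\nu_1<\dots<\nu_t=s$ be the momenta along the path from any node to the root, and set $\nu_0=0$. We claim that

$$\Big|\sum_{i=1}^t\cot\pi\nu_i\omega\Big|\le A_m\,s.\tag{3.5}$$

Let $I_i$ be the set of integers strictly between $\nu_{i-1}$ and $\nu_i$, and put $L_i=\nu_i-\nu_{i-1}$. We first show that

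$$\|k\omega\|^{-1}\le A_mL_i\qquad(k\in I_i).\tag{3.6}$$

For $i=1$ this is (1.5). For $i\ge2$ let $j$ be the least index $\ge m$ with $q_j\ge L_i$, so that $q_j\le A_mL_i$. At the $i$-th node of the path, the children off the path have momenta less than $q_j$. By (3.3), $\nu_i-1$ and $\nu_{i-1}$ have the same digits of index $\ge j$. By (3.1), $N_j(\nu_i-1)=N_j(\nu_{i-1})$. So every $k\in I_i$ has scale less than $j$, and (2.1) gives $\|k\omega\|\ge|\varepsilon_j|\ge\gamma/q_j$. This proves (3.6).

The sum in (3.5) is the sum over $[1,s]$ minus the sums over the $I_i$. By (3.4), (1.5) and (3.6), these are bounded in modulus by $As$ and $A_mL_i$ respectively. As $\sum_iL_i=s$, (3.5) follows.

**3.3.** *The corrected recursion.* Let $n\ge m$ and $1\le s\le q_{n+1}-q_n$. Graft a tree of order $q_n$ on a node of a tree of order $s$. By (P) this changes no $\Delta_l(v)$. So the result is in $\mathcal T_m$ if and only if both pieces are.

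Every tree in $\mathcal T_m$ of order $s+q_n$ arises in this way. Indeed, if $q_n<\nu_v\le q_{n+1}$, then $d_n(\nu_v-1)\ge1$, so by (3.3) some child of $v$ has momentum at least $q_n$. Descending from the root, we reach a line of momentum exactly $q_n$. Such lines head disjoint subtrees, so each tree arises at most $1/\gamma$ times.

The value of the grafted tree is the product of the values of the pieces times

$$\Theta=\prod_{i=1}^t\frac{D(\nu_i\omega)}{D(\nu_i\omega+\varepsilon_n)},$$

where the $\nu_i$ are the momenta on the path from the chosen node to the root, before grafting. For $1\le k\le s$,

$$\left|\log\frac{D(k\omega+\varepsilon_n)}{D(k\omega)}-2\pi\varepsilon_n\cot\pi k\omega\right|\le A\,\frac{\varepsilon_n^2}{\|k\omega\|^2}.\tag{3.7}$$

If $\|k\omega\|\ge2|\varepsilon_n|$, this is Taylor's formula. Otherwise both $\|k\omega\|$ and $\|(k+q_n)\omega\|$ lie between $\gamma|\varepsilon_n|$ and $3|\varepsilon_n|$. The left side is then bounded, while $\varepsilon_n^2/\|k\omega\|^2\ge1/4$.

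The points $k\omega$ with $0\le k\le q_{n+1}$ are $\gamma/q_{n+1}$-separated modulo one. Hence

$$\sum_{k\le s}\frac{\varepsilon_n^2}{\|k\omega\|^{2}}\le A,\qquad \sum_{k\le s}\frac{|\varepsilon_n|}{\|k\omega\|}\le An .$$

These bounds and (3.7) give $|\log\Theta|\le An$ for any tree. Using (3.5) in place of the second bound gives $|\log\Theta|\le A_m$. Summing over the two pieces and the $s$ nodes, we obtain

$$\left|\log\frac{Z_m(s+q_n)}{s\,Z_m(s)\,Z_m(q_n)}\right|\le\min\{A_m,An\}.\tag{3.8}$$

Apply this with $s=q_{n-1}+iq_n$ for $0\le i<a_{n+1}$. All these values of $s$ are comparable with $q_n$. For $\lambda_n=\log\big(q_nZ_m(q_n)\big)$ we find

$$\lambda_{n+1}=a_{n+1}\lambda_n+\lambda_{n-1}+e_n,\qquad|e_n|\le\min\{A_m,An\}\quad(n\ge m).\tag{3.9}$$

**3.4.** *Proof of Theorem 1.* Put $w_n=q_n\lambda_{n+1}-q_{n+1}\lambda_n$. Then (3.9) gives $w_n=-w_{n-1}+q_ne_n$, so

$$\left|\frac{\lambda_{n+1}}{q_{n+1}}-\frac{\lambda_n}{q_n}\right|=\frac{|w_n|}{q_nq_{n+1}}\le\frac{|w_{m-1}|}{q_nq_{n+1}}+\frac4{q_{n+1}}\max_{m\le i\le n}|e_i|.\tag{3.10}$$

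As the $e_i$ are bounded, $\lambda_n/q_n$ tends to a limit $\log C_m$ with error at most $A_m/q_n$. Thus $|\lambda_n-q_n\log C_m|\le A_m$, which is the two-sided estimate.

Now sum (3.10) over $n\ge m$, using $|e_i|\le Ai$. This gives

$$\left|\log C_m-\frac{\lambda_m}{q_m}\right|\le A\left|\frac{\lambda_m}{q_m}-\frac{\lambda_{m-1}}{q_{m-1}}\right|+\frac{Am}{q_m}.$$

For $k\le q_m$ we have $Z_m(k)=b_k$. By §A1.4, both $\lambda_m/q_m$ and $\lambda_{m-1}/q_{m-1}$ tend to $\log(1/\rho)$ as $m\to\infty$. Hence $C_m\to1/\rho$. Monotonicity follows from $\mathcal T_m\subset\mathcal T_{m+1}$. ∎

**3.5.** *Moving the root.* The proof of (3.5) does not extend to arbitrary trees. Instead we cancel the first order of the shift on average, by summing over the positions of the root. This device is standard for the cancellations in Lindstedt series [G]. Here we combine it with convexity.

Fix a convergent $p/q=p_n/q_n$ with $n\ge1$. From now on write $\varepsilon=\varepsilon_n$ and $\theta=q|\varepsilon|<1$. Let $V=\{1,\dots,q\}$, let $\mu$ be the uniform probability on $V$, and let $\mathbf 1_v$ be the unit mass at $v$.

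Let $T$ be an unrooted tree on $V$, and $\zeta$ a signed measure on $V$ of total mass zero. For each edge $e$ let $S_e$ be one of the two sets into which $e$ cuts $V$. Define

$$W(T;\zeta)=\prod_e D\big(|S_e|\,p/q+\zeta(S_e)\big)^{-1}.$$

Since $D$ is even and periodic, the choice of $S_e$ does not matter. Since $-\log D$ is convex between consecutive integers, both $\log W(T;\cdot)$ and $W(T;\cdot)$ are convex on the convex set

$$\Omega(T)=\big\{\zeta:\ |\zeta(S_e)|<\big\||S_e|\,p/q\big\|\text{ for all }e\big\}.$$

This set contains every $\zeta$ with $\max_S|\zeta(S)|<1/q$.

Root $T$ at $u$, and graft on nodes $v_1,\dots,v_t$ trees whose orders $k_i$ satisfy $k_i\omega\equiv x_i$ modulo one. Taking $S_e$ to be the side without $u$, we see that the edges of $T$ contribute $W(T;\zeta)$ to the value, with

$$\zeta=\varepsilon(\mu-\mathbf 1_u)+\sum_ix_i(\mathbf 1_{v_i}-\mathbf 1_u).\tag{3.11}$$

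Accordingly, set

$$K(x_1,\dots,x_t)=\frac1{q!}\sum_T\sum_{u,v_1,\dots,v_t}W(T;\zeta),\qquad\hat c=\frac q{q!}\sum_TW(T;0).$$

With no grafts, $K$ equals $c_q$. The number $\hat c$ is the value of $c_q$ at the rational rotation number $p/q$.

**3.6.** *Comparison with the rational rotation number.* We show that

$$c_q\le\frac{q^2D(\varepsilon)}{D(q\varepsilon)}\,\hat c\le\Big(\frac{\pi\theta}{\sin\pi\theta}\Big)^2\hat c.\tag{3.12}$$

Define

$$G(x)=\frac1{q!}\sum_T\sum_{u,v}W\big(T;x(\mathbf 1_v-\mathbf 1_u)\big),\qquad\text{so that }G(0)=q\hat c .$$

The measure $\varepsilon(\mu-\mathbf 1_u)$ is the average over $v$ of the measures $\varepsilon(\mathbf 1_v-\mathbf 1_u)\in\Omega(T)$. Convexity therefore gives $c_q\le G(\varepsilon)/q$.

Deleting the edges of the path from $v$ to $u$ identifies $(T,u,v)$ with a sequence of rooted trees, as in [J]. Let their orders be $k_1,\dots,k_t$. The partial sums $0,k_1,k_1+k_2,\dots$ form a subset $S\ni0$ of $\mathbb Z/q\mathbb Z$, whose cyclic gaps are the $k_i$.

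For any nonempty $S\subset\mathbb Z/q\mathbb Z$, let $g(S)$ be the product over its cyclic gaps $k$ of the coefficients $c_k$ evaluated at $p/q$. A singleton has the single gap $q$. These coefficients are finite and positive, because $c_k$ involves only momenta less than $k\le q$. The decomposition gives

$$G(x)=\sum_{S\ni0}g(S)\prod_{s\in S\setminus\{0\}}D(x+sp/q)^{-1}.$$

Now consider

$$P(x)=\sum_{S\ne\emptyset}g(S)\prod_{s\notin S}D(x+sp/q).$$

This is a trigonometric polynomial of degree less than $q$. Since $g$ is translation invariant, $P(x+p/q)=P(x)$. Hence $P$ is constant. (The same reasoning underlies Chambers' formula for Harper's equation [C].)

Recall that $\prod_sD(x+sp/q)=D(qx)$. The terms of $P(x)$ with $0\in S$ therefore add up to $G(x)D(qx)/D(x)$. The other terms are nonnegative, and vanish at $x=0$. Thus

$$G(\varepsilon)\,\frac{D(q\varepsilon)}{D(\varepsilon)}\le P(\varepsilon)=P(0)=q^2G(0)=q^3\hat c ,$$

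and (3.12) follows.

**3.7.** *Grafts with a large shift.* Let $j\ge1$ and $J=2j+1$. We show that

$$K(j\varepsilon,j\varepsilon)\ge\Big(\frac{\gamma q}{8J}\Big)^2\hat c.\tag{3.13}$$

Now $\zeta$ may leave $\Omega(T)$, so we keep only some of the triples $(u,v_1,v_2)$.

Call an edge of $T$ *weak* if $\big\||S_e|\,p/q\big\|\le J/q$. By §A1.3, deleting the weak edges leaves $M\le8J/\gamma$ components.

If $u,v_1,v_2$ lie in one component, the measure (3.11) is in $\Omega(T)$. Indeed, a weak edge does not separate the three nodes, so $|\zeta(S_e)|\le|\varepsilon|<1/q$. For any other edge, $|\zeta(S_e)|\le J|\varepsilon|<J/q$.

Choose $u$ uniformly in $V$. Then choose $v_1,v_2$ independently and uniformly in the component $\Gamma$ of $u$. Each admissible triple has probability $1/(q|\Gamma|^2)$. Each of the three nodes has law $\mu$, so $\mathbb E\zeta=0$. Jensen's inequality gives

$$\mathbb E\log W(T;\zeta)\ge\log W(T;0),\qquad\mathbb E\log\frac q{|\Gamma|}\le\log\mathbb E\frac q{|\Gamma|}=\log M .$$

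A further application of Jensen's inequality yields

$$\sum_{u,v_1,v_2}W(T;\zeta)\ge\mathbb E\big[q|\Gamma|^2W(T;\zeta)\big]\ge q\,(q/M)^2\,W(T;0).$$

Summing over $T$ proves (3.13).

**3.8.** *Proof of Theorem 2.* The idea is that if $qb_q\rho^q$ were large, repeated grafting would make $U$ diverge inside its disc of convergence.

Graft two trees of order $jq$ on a tree of order $q$. The result has order $Jq\le3jq$, so it has at most two lines of momentum $jq$. It therefore determines the three pieces, up to exchange of the two grafts. Hence

$$D(Jq\omega)\,b_{Jq}\ge\tfrac12K(j\varepsilon,j\varepsilon)\,b_{jq}^2 .\tag{3.14}$$

Set

$$J_h=2^{h+1}-1,\qquad y_h=q\,b_{J_hq}\,\rho^{J_hq},\qquad R=q^3\hat c\,\rho^q .$$

Apply (3.13) and (3.14) with $j=J_h$ and $J=J_{h+1}$. Since $D(Jq\omega)\le4\pi^2J^2/q^2$, we get

$$y_{h+1}\ge\frac{\gamma^2R}{512\pi^2J_{h+1}^4}\,y_h^2\ge\beta R\,16^{-h}y_h^2,\qquad\beta=\frac{\gamma^2}{2^{17}\pi^2}.$$

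So $Y_h=\beta R\,16^{-h-1}y_h$ satisfies $Y_{h+1}\ge Y_h^2$. If $Y_0>1$, then

$$\limsup_k\,(b_k\rho^k)^{1/k}\ge Y_0^{1/(2q)}>1,$$

contrary to the definition of $\rho$. Therefore $\beta Ry_0\le16$.

The first inequality in (3.12) says that $R\ge D(\theta)\,y_0$. Thus $y_0^2\le16/(\beta D(\theta))$, that is,

$$q\,b_q\rho^q\le\frac{2^{19/2}\pi}{\gamma\sin\pi\theta}<\frac{2300}{\gamma\sin\pi\theta}.\qquad∎$$

**3.9.** *Proof of Theorem 3.* Let $\omega=r$, and use §3.5 with $q=q_{n-1}$ and $\varepsilon=\varepsilon_{n-1}$. A tree of order $q_{n+1}\le2q_n$ has at most one line of momentum $q_n$. So, exactly,

$$f_n\,D(\varepsilon_{n+1})\,b_{q_{n+1}}=K(\varepsilon_n)\,b_{q_n}.$$

Since $\varepsilon_n=-r\varepsilon$, the measure (3.11) is

$$\zeta=(1-r)\,\varepsilon(\mu-\mathbf 1_u)+r\,\varepsilon(\mu-\mathbf 1_v).$$

This is a convex combination of two points of $\Omega(T)$, which gives $K(\varepsilon_n)\le qc_q$. Its average over $u,v$ is zero, which gives $K(\varepsilon_n)\ge q\hat c$.

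For $i\ge1$ one has $\theta_i=\big(1+(-1)^ir^{2i+2}\big)/\sqrt5<1/2$. So (3.12) gives $\hat c\ge(4/\pi^2)c_q$. As $c_q=D(\varepsilon_{n-1})b_{q_{n-1}}$, (2.2) follows.

For $\lambda_n=\log(q_nb_{q_n}\rho^{q_n})$, (2.2) reads

$$\lambda_{n+1}=\lambda_n+\lambda_{n-1}-\log f_n+O(1).$$

If $\lambda_n$ is bounded, so is $\log f_n$. Conversely, if $\log f_n$ is bounded, the argument of (3.10) gives $\lambda_n=\Lambda q_n+O(1)$ for some $\Lambda$, and $\Lambda=0$ by §A1.4. ∎

## 4. Conclusions

**4.1.** *The role of branching.* The trees in $\mathcal T_1$ have exactly as many lines on each scale as the linear tree, by (3.2) and (3.3). Yet their sum has exponent $1$, while the linear tree has exponent $0$. The power of $q_n$ missing from (1.2) comes from the number of places where a branch can be attached.

**4.2.** *The exponent and the regularity of the critical curve.* In [GGM] it is inferred from (1.1) that the critical conjugating function is Hölder continuous with every exponent less than $\delta$. This inference fails for the classes $\mathcal T_m$.

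Put $\psi_k=kZ_m(k)C_m^{-k}$ and $\Psi_n=\sum_{k\le q_n}\psi_k$. Theorem 1 and (3.8) give $\psi_{s+q_n}\asymp\psi_s$ for $n\ge m$ and $1\le s\le q_{n+1}-q_n$. So $\psi_k$ lies between two powers of $k$, up to constants, and $U_m(z)=\sum_kZ_m(k)(z/C_m)^k$ has radius of convergence $1$. Moreover

$$\Psi_{n+1}\ge\Psi_n+A_m^{-1}\Psi_{n-1},$$

so $\Psi_n\ge A_m^{-1}q_n^{\eta}$ for some $\eta>0$.

Suppose $U_m$ is Hölder continuous with exponent $\tau$ on the closed unit disc. Cauchy's estimate for $U_m'(1-1/q_n)$ and positivity of the coefficients give $\Psi_n=O(q_n^{1-\tau})$. Hence $\tau\le1-\eta<\delta$. A Hölder exponent below $1$ is therefore compatible with $\delta=1$.

**4.3.** *Open problems.* We have not proved the lower bound $b_{q_n}\ge A^{-1}\rho^{-q_n}/q_n$ for the complete sum. At the golden mean, Theorem 3 reduces it to $\inf_nf_n>0$, a weak form of the dominance hypothesis of [GGM].

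Nor have we shown that $q_nZ_m(q_n)C_m^{-q_n}$ converges. Finally, our arguments use positivity of the tree values, so for the standard map they reach only the highest harmonic at each order.

## Appendix A1. Auxiliary estimates

These estimates are classical or close to classical. We prove them in the form used above.

**A1.1.** *Proof of* (2.1). The greedy digits satisfy $d_l\le a_{l+1}$ and $d_0\le a_1-1$. If $d_l\ge1$, then $d_{l+1}\le a_{l+2}-1$. Also $\varepsilon_l$ has sign $(-1)^l$, and $a_{l+1}|\varepsilon_l|=|\varepsilon_{l-1}|-|\varepsilon_{l+1}|$.

Let $k$ have scale $j$, and put $X=(-1)^j\sum_ld_l\varepsilon_l$, so that $\|k\omega\|=\|X\|$. Telescoping gives

$$X\ge|\varepsilon_j|+|\varepsilon_{j+1}|-\sum_{l=j+1,j+3,\dots}a_{l+1}|\varepsilon_l|=|\varepsilon_{j+1}|,\qquad X\le\sum_{l=j,j+2,\dots}a_{l+1}|\varepsilon_l|=|\varepsilon_{j-1}|.$$

For $j=0$ the upper bound improves to $1-\omega$. So in all cases $X\le\max\{\omega,1-\omega\}\le1-|\varepsilon_1|$, and (2.1) follows.

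**A1.2.** *Proof of* (3.4). For sums starting at $k=1$ see [K], [V]. The decomposition into blocks is the usual one; compare [SU]. Write $H(I)=\max_{k\in I}\|k\omega\|^{-1}$.

First let $B$ be a block of $q=q_j$ consecutive integers. The points $k\omega$, $k\in B$, can be matched with the points $s/q$, $s\in\mathbb Z/q\mathbb Z$, at distance less than $2/q$ modulo one.

If $\|s/q\|\ge4/q$, replacing $k\omega$ by $s/q$ changes the cotangent by at most $A/(q\|s/q\|^2)$. These errors sum to at most $Aq$, and the terms $\cot(\pi s/q)$ cancel by symmetry. At most seven points remain. They are $\gamma/q$-separated, so all but at most one are at distance at least $\gamma/(2q)$ from $\mathbb Z$. The sum over $B$ is thus at most $A|B|+H(B)$ in modulus.

Now cut $I$ into consecutive blocks $B_1,B_2,\dots$ of nondecreasing lengths, following the greedy expansion of $|I|$. Put $I_t=B_1\cup\dots\cup B_t$. If $|B_t|=q_j$, then $|I_t|<q_{j+1}<|B_t|/\gamma$. The points $k\omega$, $k\in I_t$, are $\gamma/|I_t|$-separated, so for $t\ge2$

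$$H(B_t)+H(I_{t-1})-H(I_t)=\min\{H(B_t),H(I_{t-1})\}\le2|I_t|/\gamma\le A|B_t| .$$

Summing gives $\sum_tH(B_t)\le H(I)+A|I|$, and (3.4) follows.

**A1.3.** *Counting weak edges.* This is the Siegel–Bryuno argument; compare [G]. Root $T$ anywhere and put $L=\gamma q/(4J)$. The momentum $\nu$ of a weak edge satisfies $\|\nu\omega\|<2J/q$. By (1.5), $\nu>L$, and two weak edges on the same path to the root have momenta differing by more than $L$.

The weak edges form a forest under descent. Assign each node to the first weak edge, if any, on its path to the root. A weak edge with at most one child in the forest receives more than $L$ nodes, so there are fewer than $q/L$ such edges. In a nonempty forest, the vertices with two or more children are fewer than the leaves. Hence the number of weak edges is at most $2q/L-1=8J/\gamma-1$.

**A1.4.** *The exponential rate.* Differentiating (1.3) gives $(k-1)c_k=\sum_{j<k}j\,b_j\,c_{k-j}$. Also $b_j\ge c_j/4$. Keeping one term, with $j\ge i$, we get $c_{i+j}\ge c_ic_j/8$. By Fekete's lemma $c_k^{1/k}$ has a positive, possibly infinite, limit. Since $c_k/4\le b_k\le Ak^2c_k$, the sequence $b_k^{1/k}$ has the same limit, which must be $1/\rho$.
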